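\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}

\title[Regularity by comparison with chords]
{Regularity for Lagrangian mean curvature type equations by comparison with chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two optimal regularity theorems of
Bhattacharya and Shankar for convex viscosity solutions of Lagrangian mean
curvature type equations. A single maximum principle, which compares the
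solution with its chords, gives the Hessian bound in both. It replaces the
rotation of the gradient graph, the geometric measure theory, the VMO
estimates, and the constant rank theorem. For phases that are convex in the
gradient variable, the Hessian bound requires only Lipschitz continuity of
the phase.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof of interior regularity for convex
viscosity solutions of
\begin{equation}\label{eq}
\Theta(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\psi(x,u,Du).
\end{equation}
Here $\lambda_i(M)$ denote the eigenvalues of a symmetric matrix $M$, so that
$\Theta(D^2u)$ is the Lagrangian angle of the gradient graph of $u$ in
$\mathbb C^n$.

\smallskip
\textbf{Geometric examples.} For constant $\psi$, \eqref{eq} is the special
Lagrangian equation of Harvey-Lawson \cite{HL}. A phase $\psi(x,Du)$
prescribes the mean curvature of the gradient graph. The phases
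\[
c+c'(x\cdot Du-2u),\qquad c+k\cdot x+k'\cdot Du,\qquad c+c'(|x|^2+|Du|^2)
\]
give self-similar, translating, and rotating solutions of Lagrangian mean
curvature flow; see \cite[Section 1]{BS}.

\smallskip
We fix some terminology in order to state the results.

\smallskip
\noindent\textbf{Notations.}
\begin{itemize}
\item[1.] $B_R\subset\R^n$ is the open ball of radius $R$ about the origin, and
$\partial u$ is the subdifferential of a convex function $u$.
\item[2.] Function spaces on open sets are local. We write
$C^{k+\mu}=C^{k,\mu}$ for an integer $k\ge0$ and $0<\mu<1$, and
$C^{\alpha-}=\bigcap_{\alpha'<\alpha}C^{\alpha'}$.
\end{itemize}

\begin{definition}
A continuous function $u$ is a \emph{viscosity solution} of \eqref{eq} if
$\Theta(D^2\varphi)\ge\psi(x,u,D\varphi)$ wherever a $C^2$ function $\varphi$
touches $u$ locally from above, and the opposite inequality holds wherever
$\varphi$ touches $u$ locally from below. The phase $\psi(x,z,p)$ is
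\emph{partially convex} if it is convex in $p$ for every $(x,z)$.
\end{definition}

We prove the following two theorems. They are the main results of
Bhattacharya-Shankar \cite[Theorems 1.1 and 1.2]{BS}, with the first extended
from $C^2$ to Lipschitz phases.

\begin{theorem}\label{thm1}
Suppose that $\psi$ is partially convex and locally Lipschitz on
$B_1\times\R\times\R^n$. Then every convex viscosity solution $u$ of \eqref{eq}
in $B_1$ belongs to $C^{3-}(B_1)$. If moreover $\psi\in C^2$, then
$u\in C^{4-}(B_1)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\psi\in C^\alpha(B_1\times\R\times\R^n)$ with $0<\alpha\le2$, and
that $\frac1{1+\alpha}<\beta<1$. Then every convex viscosity solution
$u\in C^{1,\beta}(B_1)$ of \eqref{eq} belongs to $C^{2+\alpha-}(B_1)$.
\end{theorem}

\begin{remark}
The singular solutions $|x|^{1+\beta}/(1+\beta)$ in \cite[Remark 1.2]{BS} show
that partial convexity is needed in Theorem \ref{thm1}, and that the range of
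$\beta$ in Theorem \ref{thm2} is sharp. Their angles are $C^{1-\beta}$ functions
of $x$, so Lipschitz continuity in Theorem \ref{thm1} cannot be relaxed to
H\"older continuity; see also \cite{B}.
\end{remark}

For smooth convex solutions, Hessian estimates were obtained by
Chen-Warren-Yuan \cite{CWY} for constant phase and by Zhou \cite{Z} for
Lipschitz $\psi(x)$. As Zhou points out, such estimates do not give regularity
by themselves, for lack of approximations by smooth convex solutions.
Chen-Shankar-Yuan \cite{CSY} proved regularity for constant phase by rotating
the gradient graph, and Bhattacharya-Shankar \cite{BS1,BS} extended this method
to variable phases. The proof in \cite{BS} has four stages. The rotated
potential is shown to be a viscosity solution. Its Hessian is shown to be VMO,
by a blowup argument resting on geometric measure theory. A perturbation theory
improves VMO to H\"older continuity. Finally the rotation is undone, using a
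generalized constant rank theorem in one case and a strong convexity criterion
for the Legendre transform in the other. Rotation also underlies the recent work
of Mooney-Shankar \cite{MS} and Fan \cite{F} on semi-convex solutions.

\medskip
Our proof uses none of these stages. We compare the height of a chord above the
graph of $u$ with a barrier built from a concave function $\omega$ of the
distance $\ell$ between its endpoints. Consider a chord that exceeds the barrier
by the largest amount. Along this chord, the second derivative of $u$ is at most
$\omega'(\ell)$ at the endpoints and essentially at least $\omega(\ell)/\ell$ at
the intermediate point. The transverse directions are controlled by the
concavity of $\Theta$. The angle at the intermediate point therefore exceeds the
weighted mean of the angles at the endpoints by at least
\begin{equation}\label{gainintro}
\arctan\frac{\omega(\ell)}{\ell}-\arctan\omega'(\ell)-O(\ell).
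\end{equation}
The equation bounds this excess by $O(\ell)$ in Theorem \ref{thm1}, and by
$O(\ell+\ell^{\alpha\beta})$ in Theorem \ref{thm2}. An explicit $\omega$ makes
\eqref{gainintro} larger than that, and the contradiction shows that
$u\in C^{1,1}$. Beyond elementary convexity, this argument uses only
Alexandrov's theorem on twice differentiability. The remaining step, from
$C^{1,1}$ to higher regularity, is classical Evans-Krylov and Schauder theory.

\medskip
Maximum principles in several points have a long history. Comparing a solution
with its chords goes back to Korevaar's concavity maximum principle \cite{K}.
The use of a concave modulus with a quadratic localization, and of three points
to prove semiconcavity, comes from Ishii-Lions \cite[Section VII]{IL}; see
Andrews-Clutterbuck \cite{AC} for moduli of the gradient along segments.
Li-Wei \cite{LW} recently used two points to prove gradient estimates for the
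subcritical special Lagrangian equation. Closest in method is the work of
Hung-Liu-Trudinger \cite{HLT}, who obtain interior second derivative estimates,
including for the quadratic Hessian equation, from a three-point maximum
principle for difference quotients. We have not compared their auxiliary
function with ours, and claim no priority for the three-point method. The use of
mollified solutions as subsolutions is taken from \cite{CSY,BS}. Our
contribution is the angle inequality of Proposition \ref{prop} for viscosity
solutions, and the choice of $\omega$ that deduces both theorems from it.

\medskip
Section \ref{sec:conc} collects the consequences of concavity that we need.
Section \ref{sec:chord} contains the maximum principle, and Section
\ref{sec:proofs} applies it to prove Theorems \ref{thm1} and \ref{thm2}.

\section{Concavity of the Lagrangian angle}\label{sec:conc}

The facts in this section are standard. Since $\arctan$ is increasing and
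$1$-Lipschitz, symmetric matrices satisfy
\begin{equation}\label{mono}
M_1\ge M_2-cI,\quad c\ge0\qquad\Longrightarrow\qquad
\Theta(M_1)\ge\Theta(M_2)-nc.
\end{equation}
If $g$ is concave on an interval containing the spectrum of $M$, then
\begin{equation}\label{min}
\tr g(M)=\min\Big\{\sum_{i=1}^n g(Me_i\cdot e_i):\
e_1,\dots,e_n\text{ orthonormal}\Big\}.
\end{equation}
Indeed, $g(M)e_i\cdot e_i\le g(Me_i\cdot e_i)$ by Jensen's inequality, with
equality for eigenvectors. Thus $\tr g(M)$ is a minimum of concave functions of
$M$. In particular, $\Theta$ is concave on $\{M\ge0\}$.

Given a unit vector $e$, let $M'$ be the restriction of the quadratic form $M$
to $e^\perp$. Using $e$ and an eigenbasis of $M'$ in \eqref{min}, we get
\begin{equation}\label{split}
\Theta(M)\le\arctan(Me\cdot e)+\Theta(M')\qquad\text{for }M\ge0.
\end{equation}
When $n=1$, the last term is zero.

Let $\eta_\eps\ge0$ be a standard mollifier supported in $B_\eps$.

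\begin{lemma}\label{lem:moll}
Let $u$ be a convex viscosity solution of \eqref{eq} in $B_4$, with $\psi$
continuous. Put $f=\psi(x,u,Du)$, which is defined almost everywhere. Then
$u_\eps=u*\eta_\eps$ is smooth and convex in $B_{4-\eps}$, and
\[
\Theta(D^2u_\eps)\ge f*\eta_\eps\qquad\text{in }B_{4-\eps}.
\]
\end{lemma}

\begin{proof}
The distributional Hessian of a convex function is a nonnegative matrix-valued
measure. Let $H\ge0$ be the density of its absolutely continuous part.
Alexandrov's theorem \cite[Section 6.4]{EG} states that at almost every $x$, the
function $u$ has a second order Taylor expansion with Hessian $H(x)$. Adding
$\delta|\cdot-x|^2$ to the Taylor polynomial gives a test function from above.
Letting $\delta\downarrow0$, we find $\Theta(H)\ge f$ almost everywhere. Since
$D^2u_\eps\ge H*\eta_\eps$, \eqref{mono} and Jensen's inequality give
\[
\Theta(D^2u_\eps)\ge\Theta(H*\eta_\eps)\ge\Theta(H)*\eta_\eps\ge f*\eta_\eps.
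\qedhere
\]
\end{proof}

\section{A maximum principle for chords}\label{sec:chord}

Throughout this section, $u$ is a convex viscosity solution of \eqref{eq} in
$B_4$, and $\psi$ is continuous. We parametrize chords by the compact set
\[
\cD=\{(x,e,r,s):\ |x|\le2,\ |e|=1,\ r,s\ge0,\ r+s\le1\},
\]
and always write
\[
a=x+re,\qquad b=x-se,\qquad \ell=r+s,\qquad t=s/\ell.
\]
Then $a,b\in\overline B_3$ and $x=ta+(1-t)b$. A point of $\cD$ is called
\emph{interior} if $|x|<2$, $r,s>0$, and $\ell<1$.

Fix $x_0\in B_1$, $L>0$, and a concave function
$\omega\in C([0,1])\cap C^2((0,1))$. Put $\zeta(x)=L|x-x_0|^2$. For
$v\in C(\overline B_3)$, define
\begin{equation}\label{Phi}
\Phi_v(x,e,r,s)=tv(a)+(1-t)v(b)-u(x)
-\frac{rs}{\ell}\Big(\frac{\omega(\ell)}2+\zeta(x)\Big).
\end{equation}
This function extends continuously to $\cD$, and equals $v(x)-u(x)$ where
$rs=0$. We are interested in $v=u$, but first compute with smooth $v$.

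\begin{lemma}\label{lem:chord}
Let $v$ be smooth and convex near $\overline B_3$. If $\Phi_v$ attains its
maximum over $\cD$ at an interior point, then at this point
\begin{equation}\label{smooth}
\begin{aligned}
\arctan\frac{\omega(\ell)}\ell-\arctan\omega'(\ell)
\le{}&3nL\ell+\psi(x,u(x),p)\\
&-t\,\Theta(D^2v(a))-(1-t)\,\Theta(D^2v(b)),
\end{aligned}
\end{equation}
where
\begin{equation}\label{p}
p=tDv(a)+(1-t)Dv(b)-\frac{rs}\ell D\zeta(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the maximum, and put $S=tD^2v(a)+(1-t)D^2v(b)\ge0$. We move the chord
in three ways.

\smallskip
\emph{Turning.} Vary $e$ on the unit sphere, with $x,r,s$ fixed. Since
$tr=(1-t)s>0$, the first order condition says that
\begin{equation}\label{turn}
Dv(a)-Dv(b)\ \text{ is parallel to }e.
\end{equation}

\smallskip
\emph{Stretching.} Fix $x$ and $e$, and write
$W(\ell)=\frac12\omega(\ell)+\zeta(x)$. The function
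\[
G(r,s)=\ell\,(\Phi_v-m)
=s\,v(x+re)+r\,v(x-se)-(r+s)(u(x)+m)-rs\,W(r+s)
\]
is nonpositive and vanishes at the maximum point. There $G_r-G_s=0$, which after
division by $\ell$ reads
\begin{equation}\label{stretch1}
tv_e(a)+(1-t)v_e(b)=\frac{v(a)-v(b)}\ell-\frac{r-s}\ell\,W(\ell).
\end{equation}
Also $0\ge G_{rr}=s\,(v_{ee}(a)-2W'-rW'')$. As $W''\le0$, this gives
$v_{ee}(a)\le\omega'(\ell)$. In the same way, $G_{ss}\le0$ gives
$v_{ee}(b)\le\omega'(\ell)$. Hence $Se\cdot e\le\omega'(\ell)$. By concavity and
\eqref{split},
\begin{equation}\label{upper}
t\,\Theta(D^2v(a))+(1-t)\,\Theta(D^2v(b))\le\Theta(S)
\le\arctan\omega'(\ell)+\Theta(S').
\end{equation}

\smallskip
\emph{Sliding.} Write a point near $x$ as $y=x+\tau e+\xi$, with $\xi\perp e$.
The chord $(y,e,r-\tau,s+\tau)$ has endpoints $a+\xi$ and $b+\xi$, and the same
length $\ell$. For this chord, the inequality $\Phi_v\le m$ says that
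$u(y)\ge\varphi(y)$, where
\[
\varphi(y)=\frac{s+\tau}\ell\,v(a+\xi)+\frac{r-\tau}\ell\,v(b+\xi)
-\rho(\tau)\Big(\frac{\omega(\ell)}2+\zeta(y)\Big)-m
\]
and $\rho(\tau)=(r-\tau)(s+\tau)/\ell$. Equality holds at $y=x$, so the smooth
function $\varphi$ touches $u$ from below there. At $\tau=0$,
\[
\rho=\frac{rs}\ell\le\frac\ell4,\qquad
\rho'=\frac{r-s}\ell\in[-1,1],\qquad \rho''=-\frac2\ell.
\]

We have $D\varphi(x)=p$. This is immediate in the directions orthogonal to $e$,
and follows from \eqref{stretch1} in the direction $e$. Next, the mixed
$\tau\xi$ derivatives of $\varphi+\rho\zeta$ at $x$ are the components of
$(Dv(a)-Dv(b))/\ell$ orthogonal to $e$, which vanish by \eqref{turn}. So in the
splitting $\R e\oplus e^\perp$,
\[
D^2\varphi(x)=
\begin{pmatrix}\omega(\ell)/\ell&0\\0&S'\end{pmatrix}-D^2(\rho\zeta)(x).
\]
For a unit vector $\nu$, put $d=|x-x_0|\,|\nu\cdot e|$. Then at $x$,
\begin{align*}
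(\rho\zeta)_{\nu\nu}
&=\rho''(\nu\cdot e)^2\zeta+2\rho'(\nu\cdot e)\zeta_\nu+\rho\,\zeta_{\nu\nu}\\
&\le L\Big(-\frac{2d^2}\ell+4d+\frac\ell2\Big)\le3L\ell,
\end{align*}
since $4d\le2d^2/\ell+2\ell$. The definition of viscosity solution and
\eqref{mono} now give
\begin{equation}\label{lower}
\psi(x,u(x),p)\ge\Theta(D^2\varphi(x))
\ge\arctan\frac{\omega(\ell)}\ell+\Theta(S')-3nL\ell.
\end{equation}
Eliminating $\Theta(S')$ between \eqref{upper} and \eqref{lower} proves
\eqref{smooth}.
\end{proof}

We now pass to $v=u$. For a chord at whose endpoints $u$ is differentiable, put
$X_a=(a,u(a),Du(a))$, $X_b=(b,u(b),Du(b))$, and
\begin{equation}\label{E}
E=\psi(x,u(x),p)-t\,\psi(X_a)-(1-t)\,\psi(X_b),
\end{equation}
where $p$ is given by \eqref{p} with $v=u$.

\begin{proposition}\label{prop}
Suppose that all maximum points of $\Phi_u$ in $\cD$ are interior. Then for one
of them, $u$ is differentiable at $a$ and $b$, and
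\begin{equation}\label{key}
\arctan\frac{\omega(\ell)}\ell-\arctan\omega'(\ell)\le3nL\ell+E.
\end{equation}
\end{proposition}

\begin{proof}
The functions $\Phi_{u_\eps}$ converge to $\Phi_u$ uniformly on $\cD$. So along
a sequence $\eps\to0$, maximum points of $\Phi_{u_\eps}$ converge to a maximum
point $(x,e,r,s)$ of $\Phi_u$. They are interior for small $\eps$. Denote their
endpoints by $a_\eps\to a$ and $b_\eps\to b$.

Keep $x$ and $t$ fixed, and consider the convex function
\[
h\longmapsto t\,u(x+(1-t)h)+(1-t)\,u(x-th).
\]
By maximality, it is touched from above at $h=\ell e\ne0$ by the $C^2$ function
\[
u(x)+\max\Phi_u+t(1-t)|h|\big(\tfrac12\omega(|h|)+\zeta(x)\big).
\]
Its subdifferential at $\ell e$ is therefore a single point. This
subdifferential contains $t(1-t)(q_a-q_b)$ for all $q_a\in\partial u(a)$ and
$q_b\in\partial u(b)$. Hence $\partial u(a)$ and $\partial u(b)$ are single
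points, that is, $u$ is differentiable at $a$ and $b$.

Since $\partial u$ is locally bounded and has closed graph, subgradients at
points tending to $a$ converge to $Du(a)$. Averaging over $B_\eps(a_\eps)$, we
obtain
\[
Du_\eps(a_\eps)\to Du(a),\qquad (f*\eta_\eps)(a_\eps)\to\psi(X_a),
\]
and likewise at $b$. Apply Lemma \ref{lem:chord} with $v=u_\eps$, bound
$\Theta(D^2u_\eps)$ from below by Lemma \ref{lem:moll}, and let $\eps\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

The conclusions are local. The rescaled function $R^{-2}u(x_*+Rx)$ solves
\eqref{eq} with phase $\psi(x_*+Rx,R^2z,Rp)$, and the hypotheses are preserved.
So we may assume that they hold in $B_4$, and prove regularity in $B_1$.

To treat both theorems together, set
\begin{align*}
&\beta=0,\qquad\sigma=\gamma=1&&\text{for Theorem \ref{thm1}},\\
&\sigma=\min(1,\alpha\beta),\qquad\gamma=(\sigma+\beta-1)/\beta
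&&\text{for Theorem \ref{thm2}}.
\end{align*}
In both cases,
\begin{equation}\label{exp}
0<\gamma\le1,\qquad \sigma=1-\beta(1-\gamma).
\end{equation}
In the second case, $\gamma>0$ is exactly the hypothesis $\beta>1/(1+\alpha)$.

Choose $L\ge1$ such that $|q|\le L$ and $|q-q'|\le L|y-y'|^\beta$ whenever
$y\ne y'$ lie in $\overline B_3$, $q\in\partial u(y)$, and
$q'\in\partial u(y')$. For $\beta=0$, this is possible because convex functions
are locally Lipschitz. For $q_a\in\partial u(a)$ and $q_b\in\partial u(b)$,
convexity gives $u(a)-u(x)\le r\,q_a\cdot e$ and $u(b)-u(x)\le-s\,q_b\cdot e$.
So every chord in $\cD$ with $\ell>0$ satisfies
\begin{equation}\label{crude}
0\le tu(a)+(1-t)u(b)-u(x)\le\frac{rs}\ell\,L\ell^\beta.
\end{equation}

\subsection{The error from the phase}
We claim that there is a constant $C_0\ge1$ such that
\begin{equation}\label{error}
3nL\ell+E\le C_0\,\ell^\sigma
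\end{equation}
for every $x_0\in B_1$ and every interior point of $\cD$ at which \eqref{E} is
defined. Note that this statement does not involve $\omega$.

Write $\bar X=tX_a+(1-t)X_b=(x,\bar z,\bar p)$. By \eqref{crude} and \eqref{p},
together with $rs/\ell\le\ell/4$ and $|D\zeta(x)|\le6L$,
\begin{equation}\label{close}
|u(x)-\bar z|+|p-\bar p|\le2L\ell.
\end{equation}
Below, $\psi$ is evaluated only on the compact convex set
$\overline B_3\times u(\overline B_3)\times\overline B_{3L}$. The constants $C$
depend only on $n$, $L$, and the Lipschitz or $C^\alpha$ norm of $\psi$ on this
set.

For Theorem \ref{thm1}, we use \eqref{close}, then partial convexity, and then
Lipschitz continuity in $(x,z)$:
\begin{align*}
\psi(x,u(x),p)&\le\psi(x,u(x),\bar p)+C\ell\\
&\le t\,\psi(x,u(x),Du(a))+(1-t)\,\psi(x,u(x),Du(b))+C\ell\\
&\le t\,\psi(X_a)+(1-t)\,\psi(X_b)+C\ell.
\end{align*}
Thus $E\le C\ell$.

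For Theorem \ref{thm2}, we have
\[
|\psi(\bar X)-t\,\psi(X_a)-(1-t)\,\psi(X_b)|\le C|X_a-X_b|^\alpha
\le C\ell^{\alpha\beta}.
\]
The first inequality is immediate for $\alpha\le1$. For $1<\alpha\le2$, it
follows by Taylor expansion about $\bar X$, since the linear terms cancel. With
\eqref{close}, we get
$E\le C\ell^{\min(\alpha,1)}+C\ell^{\alpha\beta}\le C\ell^\sigma$. This proves
\eqref{error}.

\subsection{The Hessian bound}
Put
\[
N=3C_0(2L)^{1-\gamma},\qquad K=(1+2NL)\exp(2NL/\gamma),
\]
and define $\omega=\omega(\ell)\ge0$ by
\begin{equation}\label{omega}
K\ell=\omega\exp(N\omega^\gamma/\gamma).
\end{equation}
Then $\omega$ is continuous and increasing on $[0,\infty)$, smooth for $\ell>0$,
and
\begin{equation}\label{ode}
\frac1{\omega'}=\frac{(1+N\omega^\gamma)\exp(N\omega^\gamma/\gamma)}K
=\frac\ell\omega+N\ell\,\omega^{\gamma-1}.
\end{equation}
The middle expression increases with $\omega$, so $\omega$ is concave. Since
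$(2L)^\gamma\le2L$ and $N\ge1$, \eqref{omega} and \eqref{ode} also give
\begin{equation}\label{props}
\omega(\ell)\le K\ell,\qquad\omega(1)\ge2L,\qquad
\frac1{\omega'}\le1\ \text{ wherever }\omega\le2L.
\end{equation}

Fix $x_0\in B_1$. We claim that $\Phi_u\le0$ on $\cD$ for this choice of
$\omega$. Suppose not. At any maximum point we then have $rs>0$, and
\eqref{crude} gives
\[
\frac{\omega(\ell)}2+L|x-x_0|^2<L\ell^\beta\le L.
\]
It follows that $|x|<2$ and $\omega(\ell)<2L\ell^\beta\le2L$, and then $\ell<1$
by \eqref{props}. So all maximum points are interior. We take the one provided
by Proposition \ref{prop}.

By \eqref{ode} and \eqref{props}, $0<\ell/\omega<1/\omega'\le1$ at this point.
The slope of $\arctan$ is at least $\frac12$ on $[0,1]$. Using \eqref{ode}, the
bound $\omega<2L\ell^\beta$, and \eqref{exp}, we find
\begin{align*}
\arctan\frac\omega\ell-\arctan\omega'
&=\arctan\frac1{\omega'}-\arctan\frac\ell\omega
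\ge\frac N2\,\ell\,\omega^{\gamma-1}\\
&\ge\frac N2\,\ell\,(2L\ell^\beta)^{\gamma-1}=\frac32\,C_0\,\ell^\sigma.
\end{align*}
But by \eqref{key} and \eqref{error}, the left side is at most $C_0\ell^\sigma$.
This contradiction proves the claim.

Now take $x=x_0$ and $r=s$ in the inequality $\Phi_u\le0$. Since
$\omega(\ell)\le K\ell$,
\begin{equation}\label{C11}
0\le u(x_0+h)+u(x_0-h)-2u(x_0)\le K|h|^2
\qquad\text{for }x_0\in B_1,\ |h|\le\tfrac12.
\end{equation}
Thus $0\le D^2u\le KI$ in $B_1$ in the sense of distributions, and
$u\in C^{1,1}(B_1)$.

\subsection{Higher regularity}
The rest is standard. Let $\kappa=1$ for Theorem \ref{thm1} and
$\kappa=\min(\alpha,1)$ for Theorem \ref{thm2}. Since $Du$ is Lipschitz,
$f=\psi(x,u,Du)$ belongs to $C^{0,\kappa}(B_1)$.

Let $g=\arctan$ on $[0,K]$, extended to $\R$ by its tangent lines at $0$ and
$K$. The operator $F(M)=\tr g(M)$ is concave by \eqref{min}, and uniformly
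elliptic because $(1+K^2)^{-1}\le g'\le1$. By \eqref{C11}, a test function
touching $u$ from above has Hessian $M\ge0$, and for such matrices
$F(M)\ge\Theta(M)$. One touching from below has Hessian $M\le KI$, and for such
matrices $F(M)\le\Theta(M)$. So $u$ is a viscosity solution of $F(D^2u)=f$ in
$B_1$. By the theorems of Evans-Krylov and Caffarelli
\cite[Theorems 6.6 and 8.1]{CC}, a viscosity solution of a concave uniformly
elliptic equation $F(D^2u)=f$ with H\"older continuous $f$ is locally
$C^{2,\delta}$ for some $\delta>0$.

For small $h$, the difference $w_h=u(\cdot+h)-u$ now solves the linear equation
\[
\tr(A_hD^2w_h)=f(\cdot+h)-f,\qquad
A_h=\int_0^1\big(I+(D^2u+\tau D^2w_h)^2\big)^{-1}d\tau.
\]
On compact subsets of $B_1$, the coefficients are uniformly elliptic and bounded
in $C^\delta$, independently of $h$. For such equations, the interior Schauder
estimate \cite[Corollary 6.3]{GT} bounds the $C^{2,\mu}$ norm of the solution by
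its supremum and the $C^\mu$ norm of the right side, whenever $0<\mu<1$ and the
coefficients are bounded in $C^\mu$.

For $0<\mu<\min(\delta,\kappa)$, we have locally
\[
\|f(\cdot+h)-f\|_{C^\mu}\le C|h|^{\kappa-\mu},\qquad |w_h|\le L|h|.
\]
Hence $|D^2u(\cdot+h)-D^2u|\le C|h|^{\kappa-\mu}$ locally. As $\mu$ is
arbitrarily small, $u\in C^{2+\kappa-}(B_1)$. This proves the first assertion of
Theorem \ref{thm1}, and Theorem \ref{thm2} for $\alpha\le1$.

Finally, let $\psi\in C^\alpha$ with $1<\alpha\le2$. We already know that
$u\in C^{3-}$. So for each $0<\mu<\alpha-1$, we have $f\in C^{1,\mu}$, and the
$A_h$ are locally bounded in $C^\mu$. The Schauder estimate then bounds
$w_h/|h|$ locally in $C^{2,\mu}$, so $u\in C^{3,\mu}$. Therefore
$u\in C^{2+\alpha-}(B_1)$, which for $\alpha=2$ is $C^{4-}(B_1)$. This completes
the proof of both theorems. \qed

\end{document}
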